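\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{setspace}\onehalfspace
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}

\begin{document}

\title{The Geodetic Hull Number is Easy for $P_5$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that local search computes the geodetic hull number of $P_5$-free graphs in polynomial time, and that the problem is NP-hard for $P_8$-free graphs.
\end{abstract}

{\small
\begin{tabular}{lp{12.5cm}}
\textbf{Keywords:} & Geodetic convexity; hull number; $P_5$-free graphs; local search
\end{tabular}
}

\section{Introduction}

In the {\it geodetic convexity} of a graph $G$, a set of vertices is {\it convex} if it contains every shortest path whose two ends it contains.
The {\it hull number} $h(G)$, due to Everett and Seidman \cite{es}, is the least order of a set of vertices that is contained in no convex set other than $V(G)$.
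Computing it is NP-hard \cite{dgkps}, even for bipartite graphs \cite{acgnss}, for partial cubes \cite{ak}, and, as shown by Bessy, Dourado, Penso, and Rautenbach \cite{bdpr}, for chordal graphs.
So forbidding an induced cycle does not make the problem tractable, and it is natural to forbid an induced path $P_k$ on $k$ vertices instead.
The problem is polynomial for $P_4$-free graphs \cite{dgkps} and NP-hard for $P_9$-free graphs \cite{dpr}.
For $P_5$-free graphs, efficient algorithms are known in several special cases:
split graphs \cite{dgkps},
complements of bipartite graphs \cite{acgnss},
triangle-free $P_5$-free graphs \cite{amssw}, and
paw-free $P_5$-free graphs \cite{dpr}.
To the best of our knowledge, the complexity for $P_k$-free graphs has remained open for every $k$ with $5\le k\le 8$.

Our main result is a polynomial time algorithm for all $P_5$-free graphs.
It follows from an exchange property:
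a hull set of a $P_5$-free graph is minimum unless at most $13$ of its vertices can be replaced by fewer vertices.
We also lower the hardness bound from $P_9$ to $P_8$.
The cases $k=6$ and $k=7$ remain open, and an example at the end of the paper shows that the exchange property fails for $k=7$.
As in \cite{bdpr}, we view hull sets as transversals of concave sets.
Our name {\it fort} for such a set is borrowed from the literature on zero forcing.

We now fix our notation.
Graphs are finite and simple.
A graph is {\it $P_k$-free} if it has no induced path on $k$ vertices.
Let $G$ be a graph with vertex set $V$, and let $X\subseteq V$.
The set of vertices outside $X$ with a neighbor in $X$ is $N(X)$, and $N[X]=X\cup N(X)$.
We call $X$ {\it connected} if it induces a connected subgraph, and the {\it components} of $X$ are the vertex sets of the components of that subgraph.
Two disjoint sets are {\it complete} to each other if all edges between them are present, and {\it anticomplete} if none is.
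A vertex outside $X$ is {\it mixed} on $X$ if it has both a neighbor and a non-neighbor in $X$.
A vertex is {\it simplicial} if its neighbors form a clique.

The {\it hull} $H(X)$ is the smallest convex set containing $X$, and $X$ is a {\it hull set} if $H(X)=V$.
A set $F$ is {\it concave} if $V\setminus F$ is convex.
Equivalently, no shortest path of length at least $2$ has both ends outside $F$ and all internal vertices in $F$.
We use the following three facts, often without mention.
\begin{itemize}
\item[(C1)] A convex set contains all common neighbors of any two non-adjacent vertices in it.
\item[(C2)] Every component of a concave set is concave. If $N(K)$ is a clique, then $K$ is concave.
\item[(C3)] If $D$ is convex, and every vertex of $N(K)\setminus D$ is adjacent to all other vertices of $N[K]$, then $K\setminus D$ is concave.
\end{itemize}
The first two are immediate.
For (C3), consider a shortest path of length at least $2$ with its internal vertices in $K\setminus D$ and its ends outside $K\setminus D$.
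The ends are non-adjacent vertices of $N[K]$, so neither is in $N(K)\setminus D$.
Hence both are in $D$, contrary to the convexity of $D$.

\section{Results}

We begin with the exchange property.

\begin{theorem}\label{theorem1}
If $S$ is a hull set of a $P_5$-free graph $G$ with $|S|>h(G)$, then $G$ has a hull set $S'$ with $|S'|<|S|$ and $|S\setminus S'|\le 13$.
Consequently, a minimum hull set of a given $P_5$-free graph can be computed in polynomial time.
\end{theorem}
\begin{proof}
The second statement follows from the first.
Start with $S=V$, and, as long as possible, replace at most $13$ vertices of $S$ by fewer vertices so that the result is still a hull set.
If $G$ has order $n$, then there are at most $n$ rounds, each of which examines $O(n^{25})$ sets, and the hull of a set can be computed in polynomial time.

For the first statement, we need some elementary consequences of $P_5$-freeness.
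Note that all shortest paths in $G$ have length at most $3$.

\begin{claim}\label{claim1}
Let $A$ be a connected set, and let $x\in N(A)$.
\begin{itemize}
\item[(a)] If $x$ is mixed on $A$, and has a neighbor in a connected set $B$ that is anticomplete to $A$, then $x$ is complete to $B$.
\item[(b)] If $x$ has a neighbor outside $N[A]$, and $Y$ is a component of $A\setminus N(x)$, then no vertex of $A\setminus Y$ is mixed on $Y$.
\item[(c)] If $x$ has a neighbor outside $N[A]$, and $aca'$ is an induced path in $A$, then $x$ has a neighbor in $A\cap H(\{a,a'\})$.
\end{itemize}
\end{claim}
\noindent {\it Proof of Claim \ref{claim1}:}
A vertex that is mixed on a connected set is adjacent to exactly one end of some edge inside that set.
If $x$ were mixed on both $A$ and $B$, then two such edges together with $x$ would induce a $P_5$.
This proves (a).

Let $d$ be a neighbor of $x$ outside $N[A]$.
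If $w\in A\setminus Y$ has a neighbor in $Y$, then $w$ is adjacent to $x$.
If $w$ is mixed on $Y$, then there is an induced path $dxwyy'$ with $y,y'\in Y$.
This proves (b).

For (c), we may assume that $x$ is adjacent to none of $a$, $c$, and $a'$.
Let $Y$ be the component of $A\setminus N(x)$ containing them.
Since $A$ is connected and $Y\not=A$, some $w\in A\setminus Y$ has a neighbor in $Y$.
Then $w$ is adjacent to $x$, and, by (b), to $a$ and $a'$.
Hence, $w\in H(\{a,a'\})$.
$\Box$

\medskip

\noindent For $C\subseteq V$, a {\it $C$-hull set} is a set $S\subseteq V\setminus C$ with $H(C\cup S)=V$.
We prove, for every $C$, that if a $C$-hull set $S$ is not minimum, then there is a $C$-hull set $S'$ with $|S'|<|S|$ and $|S\setminus S'|\le 13$.
We call such a set $S'$ an {\it improvement} of $S$.
The theorem is the case $C=\emptyset$.

Suppose that $S$ is a $C$-hull set that is not minimum and has no improvement, and choose $C$ and $S$ with $|C|$ as large as possible.
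A {\it fort} is a non-empty concave set disjoint from $C$.
A subset of $V\setminus C$ is a $C$-hull set if and only if it intersects every fort.
By (C2), the components of a fort are forts.

\begin{claim}\label{claim2}
Every $C$-hull set has at least $13$ vertices, no vertex of $S$ belongs to a minimum $C$-hull set, and no vertex outside $C$ is simplicial.
\end{claim}
\noindent {\it Proof of Claim \ref{claim2}:}
Let $S^*$ be any minimum $C$-hull set.
If $|S^*|\le 12$, then removing $|S^*|+1$ vertices from $S$ and adding $S^*$ yields an improvement of $S$.
If $s\in S\cap S^*$, then $S\setminus\{s\}$ and the smaller set $S^*\setminus \{s\}$ are $(C\cup\{s\})$-hull sets.
By the choice of $C$, the former has an improvement, and adding $s$ to it yields an improvement of $S$.
Finally, a simplicial vertex outside $C$ forms a fort by itself, and so it would belong to $S\cap S^*$.
$\Box$

\begin{claim}\label{claim3}
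There are no three pairwise anticomplete forts.
\end{claim}
\noindent {\it Proof of Claim \ref{claim3}:}
Suppose that $F_1$, $F_2$, and $F_3$ are pairwise anticomplete forts.
We may assume that each of them is connected.
Call a connected set $K$ {\it detached} if
\begin{itemize}
\item both $K$ and $V\setminus K$ contain a fort, and
\item every vertex that is mixed on $K$ is complete to two forts that are anticomplete to each other and to $K$.
\end{itemize}
First, we show that a detached set exists.
Let $K_3$ be the component of $V\setminus N[F_1\cup F_2]$ containing $F_3$.
Every vertex of $N(K_3)$ has a neighbor in $F_1\cup F_2$.
If every vertex that is mixed on $K_3$ has neighbors in both $F_1$ and $F_2$, then $K_3$ is detached by Claim \ref{claim1}(a).
Otherwise, we may assume that some $x\in N(K_3)$ has a neighbor in $F_1$ but none in $F_2$.
The set $L=K_3\cup F_1\cup\{x\}$ is connected and anticomplete to $F_2$.
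Let $K_2$ be the component of $V\setminus N[L]$ containing $F_2$.
Every vertex that is mixed on $K_2$ has a neighbor in $L$, and so it is complete to $L$ by Claim \ref{claim1}(a).
Since $F_1\cup F_3\subseteq L$, the set $K_2$ is detached.

Now, let $K$ be an inclusion-minimal detached set.
We show that
\begin{equation}\label{e1}
\mbox{every vertex complete to $K$ is adjacent to all other vertices of $N[K]$.}
\end{equation}
Suppose that $x$ and $y$ are non-adjacent vertices of $N(K)$, and that $x$ is complete to $K$.
Let $F$ be a connected fort in $K$.
By (C1), the vertex $y$ has no neighbor in $F$.
So $y$ is mixed on $K$, and, since $K$ is detached, $y$ has a neighbor outside $N[K]$.
Let $Y$ be the component of $K\setminus N(y)$ containing $F$.
By Claim \ref{claim1}(b), every vertex that is mixed on $Y$ lies outside $K$, and hence is mixed on $K$.
Thus $Y$ is a detached proper subset of $K$, and this contradiction proves (\ref{e1}).

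Let $C'=C\cup (V\setminus K)$, and note that $|C'|>|C|$.
The $C'$-hull sets are the subsets of $K\setminus C$ that intersect every fort in $K$.
In particular, $T\cap K$ is a $C'$-hull set for every $C$-hull set $T$.
Conversely,
\begin{equation}\label{e2}
\mbox{$(T\setminus K)\cup W$ is a $C$-hull set for every $C$-hull set $T$ and every $C'$-hull set $W$.}
\end{equation}
To see this, let $D=H(C\cup (T\setminus K)\cup W)$.
Since $T\setminus K$ intersects every fort outside $K$, every vertex that is mixed on $K$ has two non-adjacent neighbors in $T\setminus K$, and so belongs to $D$.
By (\ref{e1}) and (C3), the set $K\setminus D$ is concave.
It is disjoint from $C\cup W$, and hence empty.
So $D$ contains $C\cup T$, which proves (\ref{e2}).

If $S\cap K$ is not a minimum $C'$-hull set, then it has an improvement $W$, and $(S\setminus K)\cup W$ is an improvement of $S$.
Hence, $S\cap K$ is a minimum $C'$-hull set.
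If $S^*$ is a minimum $C$-hull set, then, by (\ref{e2}), so is $(S^*\setminus K)\cup(S\cap K)$.
Since $K$ contains a fort, $S\cap K$ is not empty, which contradicts Claim \ref{claim2}.
$\Box$

\begin{claim}\label{claim4}
Let $D$ be a convex set containing $C$, and let $P$ and $P'$ be disjoint, possibly empty, cliques in $V\setminus D$ with $N(P\cup P')\subseteq D$.
Suppose that some vertex of $D$ is complete to $P$ and anticomplete to $P'$, and that some vertex of $D$ is complete to $P'$ and anticomplete to $P$.
Then $P\cup P'\subseteq H(D\cup Z)$ for some set $Z$ with $|Z|\le 2$.
\end{claim}
\noindent {\it Proof of Claim \ref{claim4}:}
Define a digraph on $P\cup P'$ that has an arc from $u$ to $v$ if $uv$ is an edge of $G$, and $v$ has a neighbor in $D$ that is not adjacent to $u$.
In this case, $v\in H(D\cup\{u\})$.
Call the edges between $P$ and $P'$ {\it cross edges}.
By the hypothesis, every cross edge gives arcs in both directions.

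Let $K_1,\ldots,K_m$ be the strong components of the digraph that no arc enters.
A convex set that contains $D$ and intersects every $K_i$ contains $P\cup P'$.
Hence, we may assume that $m\ge 3$, and, by symmetry, that at least two of the $K_i$ intersect $P$.

If $u\in K_i\cap P$ and $v\in P\setminus K_i$, then there is no arc from $v$ to $u$, that is,
$N(u)\cap D\subseteq N(v)\cap D$.
It follows that all vertices of $P\cap(K_1\cup\cdots\cup K_m)$ have the same neighborhood $Q$ in $D$, that no arc joins two of them, and that $Q$ is complete to $P$.
By (C1), the set $P\cup Q$ is a clique.
If some $K_i$ were contained in $P$, then it would be a single vertex all of whose neighbors are in $P\cup Q$, contrary to Claim \ref{claim2}.
So at least two of the $K_i$ intersect $P'$, and the same arguments apply to $P'$, with a set $Q'$ in place of $Q$.
Altogether, every $K_i$ intersects both $P$ and $P'$, and is a component of the bipartite graph formed by the cross edges.
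The neighbors outside $K_i$ of a vertex of $K_i\cap P$ lie in the clique $P\cup Q$, and those of a vertex of $K_i\cap P'$ lie in the clique $P'\cup Q'$.

Suppose that some $K_i$ is not concave.
Then a shortest path of length $2$ or $3$ has its ends $x$ and $y$ outside $K_i$, and its internal vertices in $K_i$.
As $x$ and $y$ are not adjacent, the path has one internal vertex in $P$ and one in $P'$.
So $x$ and $y$ have distance $3$, and we may assume that $x\in P\cup Q$ and $y\in P'\cup Q'$.
For every cross edge $ww'$ with $w\in P$, we have $x\in N[w]$ and $y\in N[w']$, and hence $xww'y$ is a shortest path.
Thus $H(\{x,y\})$ intersects every $K_j$, and $Z=\{x,y\}$ is as desired.

It remains to exclude that every $K_i$ is a fort.
Observe that a convex set that contains a vertex of $K_i$, a vertex $p$ of $P\setminus K_i$, and a vertex $p'$ of $P'\setminus K_i$ contains all of $K_i$.
Indeed, if $ww'$ is a cross edge in $K_i$ with $w\in P$, then $w'$ is a common neighbor of the non-adjacent vertices $w$ and $p'$, and $w$ is a common neighbor of the non-adjacent vertices $w'$ and $p$.
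Now, choose $u_1\in K_1\cap P$, $u_2\in K_2\cap P'$, and $u_3\in K_3\cap S$.
By the observation, $H(\{u_1,u_2,u_3\})$ contains $K_3$, and then also $K_1$ and $K_2$.
A minimum $C$-hull set has at least three vertices in $K_1\cup K_2\cup K_3$.
Replacing all of these by $u_1$, $u_2$, and $u_3$ yields a minimum $C$-hull set that intersects $S$, contrary to Claim \ref{claim2}.
$\Box$

\medskip

\noindent Call a connected fort $F$ {\it extreme} if there is no connected fort $F'$ such that $N[F']$ is a proper subset of $N[F]$.

\begin{claim}\label{claim5}
If $F$ is an extreme fort, then $N[F]\subseteq H(C\cup Z)$ for some set $Z$ with $|Z|\le 6$.
\end{claim}
\noindent {\it Proof of Claim \ref{claim5}:}
Let $X$ be the set of vertices of $N[F]$ that have a neighbor outside $N[F]$, and let $A=N[F]\setminus X$.
The set $A$ contains $F$, is connected, and satisfies $N(A)=X$.

First, suppose that $X$ contains two non-adjacent vertices $p$ and $q$.
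By (C1), they have no common neighbor in $F$.
Let $d$ be a neighbor of $p$ outside $N[F]$, and consider a path that is shortest among the paths from $p$ to $q$ with all internal vertices in $F$.
Since $G$ is $P_5$-free, this path has the form $puu'q$, and $d$ is adjacent to $q$.
So $dpuu'q$ is an induced cycle of length $5$, and it lies in $D=H(\{d,u,u'\})$.
By (C1), a vertex outside $D$ with a neighbor on this cycle would have either one neighbor or two consecutive neighbors on it, and either case yields an induced $P_5$.
Hence, $N[\{p,q,d\}]\subseteq D$.
If $N[F]\not\subseteq N[\{p,q,d\}]$, then, since $F$ is connected and anticomplete to $d$, some vertex $x$ outside $N[\{p,q,d\}]$ has a neighbor $y$ in $F\cap (N(p)\cup N(q))$.
But then $xypdq$ or $xyqdp$ is an induced $P_5$.
So $Z=\{d,u,u'\}$ is as desired.

From now on, we assume that $X$ is a clique.
Call the components of $V\setminus N[F]$ {\it outer}.
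By (C2), every outer component is concave, and so it intersects $C$ or is a fort.
By Claim \ref{claim3}, at most one outer component contains a fort.
If there is one, call it $B_0$.
By Claim \ref{claim2}, the set $N[B_0]$ is not a clique, while $N(B_0)$ is.
So we can choose non-adjacent vertices $b\in B_0$ and $b'\in N[B_0]$, and every vertex complete to $B_0$ is adjacent to both.
If $B_0$ does not exist, then $b$ and $b'$ are to be omitted below.
In either case, every outer component intersects $C\cup\{b\}$.

\medskip

\noindent Next, suppose that $A$ is not a clique.
Let $aca'$ be an induced path in $A$, and let $D=H(C\cup\{b,a,a'\})$.
A vertex of $X$ that is complete to $A$ belongs to $D$.
A vertex of $X$ that is mixed on $A$ has a neighbor in $A\cap D$ by Claim \ref{claim1}(c).
By Claim \ref{claim1}(a), it is also complete to some outer component, and so it has a neighbor in $D\setminus N[F]$.
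These two neighbors are not adjacent.
Hence, $X\subseteq D$.

If $D'$ is a convex set containing $D$, then every component $F'$ of $A\setminus D'$ is a fort by (C2) and (C3).
Since $N[F']\subseteq N[F]$ and $F$ is extreme,
\begin{equation}\label{e3}
\mbox{$N[F']=N[F]$ for every component $F'$ of $A\setminus D'$.}
\end{equation}
We distinguish three cases.
\begin{itemize}
\item Suppose that $N[F]$ contains a vertex $e$ and an induced path $gfg'$ anticomplete to $e$.
Let $D'=H(D\cup\{e,g,g'\})$, and let $A'$ be the component of $N[F]\setminus N[e]$ containing the path.
Every vertex of $N(A')\cap N[F]$ is adjacent to $e$, and, by Claim \ref{claim1}(c), to a vertex of $A'\cap D'$.
So it belongs to $D'$.
Hence, a component $F'$ of $A\setminus D'$ is contained in $A'$ or anticomplete to $A'$.
Then $e\not\in N[F']$ or $g\not\in N[F']$, contrary to (\ref{e3}).
Thus $A\subseteq D'$.

\item Suppose that the first case does not apply, and that $N[F]$ contains three pairwise non-adjacent vertices $e_1$, $e_2$, and $e_3$.
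Let $D'=H(D\cup\{e_1,e_2,e_3\})$, and suppose that $F'$ is a component of $A\setminus D'$.
By (\ref{e3}) and (C1), the three sets $F'\cap N(e_i)$ are non-empty and pairwise disjoint.
So $F'$ contains an edge $vw$ such that $v$ is adjacent to $e_1$ and $w$ is not.
We may assume that $w$ is not adjacent to $e_3$.
Now, the induced path $e_1vw$ is anticomplete to $e_3$, which is the first case.
Thus $A\subseteq D'$.

\item Suppose that $N[F]$ contains no three pairwise non-adjacent vertices.
Every vertex of $A\setminus D$ is adjacent to exactly one of $a$ and $a'$, and the sets
$P=(A\setminus D)\cap N(a)$ and $P'=(A\setminus D)\cap N(a')$ are cliques.
By Claim \ref{claim4}, we have $A\subseteq H(D\cup Z')$ for some set $Z'$ with $|Z'|\le 2$.
\end{itemize}
In each case, $b$, $a$, $a'$, and at most three further vertices form the desired set $Z$.

\medskip

\noindent Finally, suppose that $A$ is a clique.
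By Claim \ref{claim2}, the set $N[F]$ is not a clique, and so there are non-adjacent vertices $a\in A$ and $x\in X$.
Let $D=H(C\cup\{b,b',a,x\})$, $P=A\setminus D$, and $P'=X\setminus D$.
By (C1), the vertex $a$ is complete to $P$ and anticomplete to $P'$, while $x$ is complete to $P'$ and anticomplete to $P$.
In particular, every vertex of $P'$ is mixed on $A$.
By Claim \ref{claim1}(a), it is complete to every outer component in which it has a neighbor.
Since $b,b'\in D$, no vertex of $P'$ has a neighbor in $B_0$.
For every other outer component $B$, the set $B\setminus D$ is concave by (C3), and hence empty, because $B$ contains no fort.
Therefore, $N(P\cup P')\subseteq D$.
Now, $b$, $b'$, $a$, $x$, and the at most two vertices given by Claim \ref{claim4} form the desired set $Z$.
$\Box$

\medskip

\noindent By Claim \ref{claim2}, there is a fort, and hence an extreme fort $F_1$.
If some connected fort is anticomplete to $F_1$, let $F_2$ be one for which $N[F_2]$ is inclusion-minimal; otherwise, let $F_2=F_1$.
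In the former case, every fort $F'$ with $N[F']\subseteq N[F_2]$ is anticomplete to $F_1$ as well.
So $F_2$ is extreme in both cases.
By Claim \ref{claim3} and the choice of $F_2$, every fort intersects $N[F_1]\cup N[F_2]$.
By Claim \ref{claim5}, there is a set $Z$ with $|Z|\le 12$ such that $H(C\cup Z)$ contains $N[F_1]\cup N[F_2]$.
Then $V\setminus H(C\cup Z)$ is not a fort, and so it is empty.
Thus $Z\setminus C$ is a $C$-hull set with at most $12$ vertices.
This contradicts Claim \ref{claim2}, and the theorem follows.
\end{proof}

\noindent For the hardness result, we use the standard device of adding a universal vertex.
In a graph with such a vertex, a set $F$ is concave if and only if the neighbors outside $F$ of each vertex of $F$ form a clique.

\begin{theorem}\label{theorem2}
Deciding whether $h(G)\le k$, for a given $P_8$-free graph $G$ of diameter $2$ and a given integer $k$, is NP-complete.
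\end{theorem}
\begin{proof}
Membership in NP is clear.
We reduce from {\sc Feedback Vertex Set}, which asks whether at most $\ell$ vertices intersect all directed cycles of a digraph $\Gamma$.
This problem is NP-complete for digraphs of maximum in-degree $2$; see [GT7] in \cite{gj}.
After repeatedly deleting vertices of in-degree $0$, we may assume that the set of in-neighbors of each vertex $v$ is $\{p(v),q(v)\}$, where possibly $p(v)=q(v)$.

The graph $G$ consists of the following parts, where $v$ ranges over $V(\Gamma)$.
\begin{itemize}
\item A clique $A$ formed by vertices $s$, $z$, and all $a_v$ and $a'_v$.
\item A clique $B$, anticomplete to $A$, formed by vertices $s'$, $z'$, and all $b_v$ and $b'_v$.
\item An independent set formed by vertices $t$, $t'$, and all $g_v$, $r_v$, and $r'_v$, whose neighborhoods in $A\cup B$ are, respectively,
$$\{z\},\quad \{z'\},\quad \{a_v,a'_v,b_v,b'_v\},\quad \{z,a'_v,b_{p(v)}\},\quad\mbox{and}\quad \{z',b'_v,a_{q(v)}\}.$$
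\item A vertex $u$ adjacent to all other vertices.
\end{itemize}
An induced path on more than three vertices avoids $u$.
It has at most two vertices in each of $A$ and $B$, and two vertices in the same clique are consecutive.
Deleting them leaves at most three subpaths, each of which is a single vertex.
Hence, $G$ is $P_8$-free.
We show that $\Gamma$ has a feedback vertex set of order at most $\ell$ if and only if $h(G)\le \ell+4$.

Let $X$ be a feedback vertex set, and let $D$ be the hull of $\{s,s',t,t'\}\cup\{g_v:v\in X\}$.
By (C1), the set $D$ contains $u$, $z$, and $z'$.
If $g_v\in D$, then, using $s$ and $s'$, we obtain $a_v,a'_v,b_v,b'_v\in D$.
If $g_{p(v)},g_{q(v)}\in D$, then we obtain successively $r_v,r'_v\in D$, $a'_v,b'_v\in D$, and $g_v\in D$.
Since $\Gamma-X$ is acyclic, $D$ contains every $g_v$, and hence all vertices.

Conversely, let $S$ be a hull set.
It contains the four simplicial vertices $s$, $s'$, $t$, and $t'$.
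These lie in none of the pairwise disjoint sets
$$V_v=\{g_v,a_v,a'_v,b_v,b'_v\}\cup\{r_w:p(w)=v\}\cup\{r'_w:q(w)=v\}.$$
Consider a directed cycle of $\Gamma$.
Let $F$ arise from the union of the sets $V_v$ along the cycle by deleting, for each $v$ on the cycle, the vertex $b'_v$ if the predecessor of $v$ is $p(v)$, and the vertex $a'_v$ otherwise.
For every vertex of $F$, the neighbors outside $F$ all lie in $A\cup\{u\}$ or all lie in $B\cup\{u\}$.
So $F$ is concave, and $S$ intersects it.
Therefore, $\{v: S\cap V_v\not=\emptyset\}$ is a feedback vertex set of order at most $|S|-4$.
\end{proof}

\noindent We close with an example showing that Theorem \ref{theorem1} does not extend to $P_7$-free graphs, whatever constant replaces $13$.
Start with a clique $\{z,b_0,\ldots,b_m\}$, and add a vertex $t$ adjacent to $b_0$.
For each $i$ with $1\le i\le m$, add a path $b_{i-1}x_iy_ib_i$ with new vertices $x_i$ and $y_i$.
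Finally, add a universal vertex.
An induced path avoiding the universal vertex has at most two vertices in the clique and at most two more on each side of them, so the graph is $P_7$-free.
The sets $\{z\}$, $\{t\}$, $\{x_i,y_i\}$ for $1\le i\le m$, $\{y_i,b_i,x_{i+1}\}$ for $1\le i<m$, and $\{y_m,b_m\}$ are concave.
It follows that $\{z,t,y_1,\ldots,y_m\}$ is the only hull set of order at most $m+2$.
The set $\{z,t,b_m,x_1,\ldots,x_m\}$ is a hull set of order $m+3$, and improving it requires removing $m+1$ of its vertices.
We do not know whether the exchange property holds for $P_6$-free graphs.

\end{document}
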